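\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\CC}{\mathbb{C}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\wg}{\widehat{\fg}}\newcommand{\wh}{\widehat{\fh}}
\newcommand{\wrh}{\widehat{\rho}}\newcommand{\wD}{\widehat{\Delta}}
\newcommand{\wQ}{\widehat{Q}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\sch}{sch}\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sdim}{sdim}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
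\renewcommand{\tilde}{\widetilde}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Admissible representations of superconformal algebras\\ and modular invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section*{Abstract}
Kac and Wakimoto obtained families of representations of the $N=3$, $N=4$ and big $N=4$ superconformal algebras whose characters become modular invariant after Zwegers' modification. They restrict the denominator of the level and use a character formula that is partly conjectural. We prove modular invariance with no condition on the denominator and without assuming any character formula.

Let $\fg\neq ps\ell_{n|n}$ be any basic Lie superalgebra, and fix any rational level on the appropriate side of the critical one. We show that the numerators of admissible $\wg$-modules have the same span as the mock theta functions, and that the modified supercharacters span a finite-dimensional $SL_2(\ZZ)$-invariant space. For $ps\ell_{n|n}$ we show that such invariance is impossible. Quantum Hamiltonian reduction yields modular invariant families for all superconformal minimal $W$-algebras, including $N=4$.

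\section{Introduction}
Let $\fg$ be a basic Lie superalgebra and $\wg$ its affinization. If $\fg$ has no isotropic roots, the numerators of admissible $\wg$-modules are theta functions, and modular invariance follows \cite{KW88}. Isotropic roots produce poles, and theta functions give way to mock theta functions. In \cite{KW14,KW15,KW16,KW17}, Kac and Wakimoto restored modular invariance in many cases by means of the real analytic corrections of Zwegers \cite{Z02}. They transferred it to superconformal algebras by the quantum Hamiltonian reduction (QHR).

The main results of \cite{KW17} (Theorems 4.12 and 9.8, Proposition 11.11) concern the following levels $K$, where $n/M$ and $m/M$ are positive fractions in lowest terms.
\begin{itemize}
\item[] $N=3$, $\fg=spo_{2|3}$: $K=-\frac{n}{4M}-\frac12$, with $M$ \emph{odd}.
\item[] $N=4$, $\fg=ps\ell_{2|2}$: $K=-\frac mM$, with $M$ \emph{odd} unless $m=1$.
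\item[] Big $N=4$, $\fg=D(2,1;a)$: $a=-\frac{k_3}{k_2+k_3}$ and $K=-\frac{k_2k_3}{k_2+k_3}$, with $k_2,k_3$ positive \emph{integers}.
\end{itemize}
Their proofs start from a conjectural character formula for tame modules, which \cite{GK15} establishes in many of these cases but not in all. Tame integrable modules for general $\fg$ are treated in \cite{KW16}. Later, Sato \cite{S17} found the modular transformations of the unmodified $N=2$ characters at all central charges $3(1-2p'/p)$, and Wakimoto \cite{W23} studied the unmodified $N=4$ characters for $m=1$. Gorelik and Serganova \cite{GS19} and Gorelik and Kac \cite{GK25} developed the structure theory of modules defined by a skew-invariance property of their characters.

We define admissible modules by this property and consider all of them at once, tame or not. The level $K$ is any rational number for which $K+h^\vee$ has the sign specified in \eqref{1.1}. At least one sign qualifies for each $\fg$. Our results are as follows.
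\begin{enumerate}
\item[(A)] For $\fg\ne ps\ell_{n|n}$, the numerators of admissible modules and the mock theta functions span the same space (Theorem \ref{thA}).
\item[(B)] For $\fg\ne ps\ell_{n|n}$, the modified supercharacters of admissible modules of level $K$ span a finite-dimensional $SL_2(\ZZ)$-invariant space (Theorem \ref{thB}). For $ps\ell_{n|n}$, no modification that keeps the leading singularities has this property (Proposition \ref{nogo}).
\item[(C)] After QHR, modular invariance holds for all superconformal algebras, including $N=4$ with $K<0$ (Theorem \ref{thC}). In the list above, $M$ may have either parity, and $k_2,k_3$ may be any positive rational numbers.
\end{enumerate}
For $N=3$ and $N=4$ our modification is that of \cite{KW17}, and for odd $M$ we recover the invariant spaces found there. For big $N=4$ it is meromorphic in both Jacobi variables. The theorems describe spans, and we do not prove the conjectural formula for an individual character. In the Ramond sector, ``character'' means Euler--Poincar\'e character.

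A numerator is annihilated by the Laplace operator, and this forces its iterated residues to be theta functions (Section 2). The residues of maximal order form an $SL_2(\ZZ)$-module, and the modified numerator is a Poincar\'e series built from them (Section 3). Section 4 treats $ps\ell_{n|n}$, Section 5 the reduction, and Section 6 the three cases above.

Several ingredients come from earlier work. Poles of numerators are used together with the Casimir operator in \cite{GK15}, and taking a residue corresponds to the Duflo--Serganova functor, cf.\ \cite{HR18}. We use Enright functors as in \cite{GS19}. The Poincar\'e series for the completed Appell function of rank one is due to Eguchi and Sugawara \cite{ES14}. In higher defect our series leads to the generalized error functions of \cite{ABMP}, which are applied to Appell functions in \cite{CM25}.

\section{Affine Lie superalgebras and their admissible modules}
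Let $\fh$ be a Cartan subalgebra of $\fg_{\bar0}$, of dimension $\ell$, identified with $\fh^*$ by the invariant form. Let $\Delta$ be the set of roots, $\Delta_+$ the positive system defined by a real vector, $Q$ the root lattice, $P^\vee$ its dual lattice, and $W$ the Weyl group of $\fg_{\bar0}$. We assume that the form is rational on $Q$, so that $a\in\QQ$ for $D(2,1;a)$.

Fix $K\in\QQ$ with $\kappa:=K+h^\vee\ne0$. Let $\Delta^\#$ be the set of even roots $\al$ with $\kappa(\al|\al)>0$, let $\fh^\#$ be its span, and let $\fh^\flat$ be the orthogonal complement of $\fh^\#$. Put $d=\dim\fh^\flat$. We assume throughout:
\begin{equation}\label{1.1}
\begin{gathered}
\kappa(\cdot|\cdot)\text{ is negative definite on }\fh^\flat_\RR,\text{ and }\Delta\text{ contains }d\\
\text{linearly independent, pairwise orthogonal isotropic roots.}
\end{gathered}
\end{equation}
This is a condition on the sign of $\kappa$ alone. It holds when $\Delta^\#$ is the root system of
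\begin{itemize}
\item $s\ell_m$ in $s\ell_{m|n}$ with $m>n$, or in $ps\ell_{m|m}$;
\item $so_m$ in $osp_{m|2n}$ with $m\ge\max(3,2n)$, or $sp_{2n}$ in $osp_{m|2n}$ with $m\le2n+1$;
\item $so_7$ in $F(4)$, $G_2$ in $G(3)$, or two copies of $s\ell_2$ in $D(2,1;a)$.
\end{itemize}

We use the coordinates $h=2\pi i(-\tau\La_0+z+t\delta)$ on $\wh$, and put $y=\Im\tau$ and $X=\{h\mid y>0\}$. Let $\wD$ be the set of roots of $\wg$ and $\wQ=Q+\ZZ\delta$. All weights are real. A weight of level $k$ is written
\[\la=k\La_0+\dot\la-(\dep\la)\delta,\qquad \dot\la=\la^\#+\la^\flat\in\fh^\#\oplus\fh^\flat,\]
and $\dep\la$ is its \emph{depth}. We write $|\la|^2=(\la|\la)$, and use the Euclidean norm $\|v\|^2=(|v^\#|^2-|v^\flat|^2)/\kappa$ on $\fh_\RR$. A weight $\nu$ of level $\kappa$ is \emph{null} if $|\nu|^2=0$, that is, if
\begin{equation}\label{1.2}
2\dep\nu=|\dot\nu|^2/\kappa=\|\nu^\#\|^2-\|\nu^\flat\|^2 .
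\end{equation}

Let $R_0$ (resp.\ $R_1$) be the product of $1-e^{-\al}$ over the even (resp.\ odd) positive roots of $\wg$, with multiplicities. Put $\wrh=h^\vee\La_0+\rho-\frac{\sdim\fg}{24}\delta$. By the Jacobi triple product identity, the normalized superdenominator is
\begin{equation}\label{1.3}
R=e^{\wrh}\frac{R_0}{R_1}=\mathrm{const}\cdot e^{2\pi ih^\vee t}\eta(\tau)^\ell\prod_{\al\in\Delta_+}\Big(\frac{\vartheta_{11}(\tau,\al(z))}{\eta(\tau)}\Big)^{(-1)^{p(\al)}}.
\end{equation}
Call an irreducible module $L(\La)$ of level $K$ \emph{null} if $\La+\wrh$ is null. This can always be arranged by adding a multiple of $\delta$ to $\La$, and then the supercharacter $\sch L(\La)$ is the normalized one. The \emph{numerator} $N_\La=R\sch L(\La)$ of a null module converges absolutely on $X_+=\{h\mid\Re\al(h)>0\text{ for }\al\in\wD_+\}$. By the Casimir operator, all its exponents are null.

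Let $\cG$ be the group of transformations of $X$ generated by $W$, the real shifts of $t$, the map $\tau\mapsto\tau+1$, and
\begin{align*}
\sigma(\tau,z,t)&=\big(-1/\tau,\ z/\tau,\ t-|z|^2/2\tau\big),\\
t_{a,b}(\tau,z,t)&=\big(\tau,\ z+a\tau+b,\ t+(a|z)+\tfrac12|a|^2\tau\big),\qquad a,b\in P^\vee .
\end{align*}
We also use $t_{a,b}$ for arbitrary real $a,b$. Recall that $\sum_{\al\in\Delta_+}(-1)^{p(\al)}\al(z)^2=h^\vee|z|^2$. Hence \eqref{1.3} gives $R\circ g=j_gR$ for $g\in\cG$, where $j_\sigma=\mathrm{const}\cdot\tau^{\ell/2}$ and $j_g$ is constant for the other generators. We let $\cG$ act on functions by $F|g=j_g^{-1}F\circ g$.

A direct check shows that all these maps, applied to both arguments, preserve
\begin{equation}\label{1.4}
I(h,h')=t-t'-\frac{|z-z'|^2}{2(\tau-\tau')}.
\end{equation}
A map preserving $I$ is determined by its action on $(\tau,z)$, up to a constant shift of $t$. For an even real root $\al=\dot\al+a\delta$ and $b\in\ZZ$, the group $\cG$ contains the reflection
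\[r_{\al,b}(h)=h-(\al(h)-2\pi ib)\al^\vee,\]
whose mirror is $\dot\al(z)=a\tau+b$. By the preceding remark, $gr_{\al,b}g^{-1}$ is the reflection in the image of this mirror under $g$.

Let $P^\#\subset\fh^\#$ be the weight lattice of $\Delta^\#$. The \emph{class} of a weight $\la$ of level $K$ is $\la^\#\bmod P^\#$. It depends only on $\la\bmod\wQ$. For $\al\in\Delta^\#$, let $M_\al$ be the denominator of $2K/(\al|\al)$, and let $\Gamma$ be the lattice spanned by the $M_\al\al^\vee$. Let $\Xi$ be the finite set of classes $\xi$ with $(\xi|\Gamma)\subset\ZZ$. Put $\wD^\#=\Delta^\#+\ZZ\delta$ and
\[\wD_\xi=\{\al\in\wD^\#\mid(K\La_0+\xi|\al^\vee)\in\ZZ\}.\]
Thus $\xi\in\Xi$ means that every $\al\in\Delta^\#$ has a translate $\al+a\delta$ in $\wD_\xi$. These $a$ then form one residue class modulo $M_\al$.

Let $W_\xi$ be generated by the $r_\al=r_{\al,0}$ with $\al\in\wD_\xi$, and let $G_\xi$ be generated by all $r_{\al,b}$ with $\al\in\wD_\xi$. The group $W_\xi$ is a product of affine Weyl groups. It contains the translations by $\Gamma$, it does not change the components $\la^\flat$, and $j_w=\pm1$ for $w\in W_\xi$.

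The \emph{shifted action} of the Weyl group of $\wD^\#$ is given by $r_\gamma\cdot\la=r_\gamma\la-\gamma$ for simple roots $\gamma$ of $\wD^\#$. On the $i$th simple component of $\Delta^\#$ it is the usual shift by the Weyl vector $h_i^\vee\La_0+\rho_i$ of that component. For real $z\neq0$ in the span of this component,
\begin{equation}\label{1.5}
(K+h_i^\vee)|z|^2=\kappa|z|^2+\sum_{\beta\in\Delta_+\ \mathrm{odd}}\beta(z)^2>0 .
\end{equation}
A series $G$ is \emph{skew} under $w$ if $w\cdot G=\det(w)G$.

We call a null module $L(\La)$ \emph{admissible} if its class $\xi$ lies in $\Xi$ and $R_0\sch L(\La)$ is skew under $W_\xi$.

\begin{remark}
The second condition is the snowflake condition of \cite{GS19}, called quasi-admissibility in \cite{GK25}. Modules that are integrable with respect to $\wD^\#$ are admissible. So are the principal admissible modules of \cite[Theorems 4.12, 9.8]{KW17}, by formula (2.10) of that paper.
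\end{remark}

\section{Numerators of admissible modules and mock theta functions}
For $\xi\in\Xi$, let $\cN_\xi$ be the space of series $N=\sum c_\nu e^\nu$ with the following properties.
\begin{enumerate}
\item[(i)] The exponents $\nu$ are null of level $\kappa$, lie in finitely many cosets of $\wQ$, and have depth bounded below. Each $\nu-\wrh$ has class $\xi$.
\item[(ii)] $N$ converges absolutely on $X_+$.
\item[(iii)] $G=e^{-\wrh}R_1N$ is skew under $W_\xi$.
\end{enumerate}
The numerator of an admissible module of class $\xi$ lies in $\cN_\xi$.

We say that a series is of \emph{theta type} if its exponents $\la$ lie in finitely many cosets of $\wQ$ and satisfy
\begin{equation}\label{2.1}
\|\dot\la\|^2\le C(\dep\la+C).
\end{equation}
Here and below $C$ denotes various positive constants. A function is \emph{harmonic} if it is annihilated by the Laplace operator of $\wh$. An \emph{isotropic hyperplane} is the zero set in $X$ of
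\[u=\dot\beta(z)-a\tau-b,\]
where $\beta=\dot\beta+a\delta$ is an odd isotropic root and $b\in\ZZ$.

\begin{lemma}\label{growth}
Let $N\in\cN_\xi$.
\begin{enumerate}
\item[(a)] The series $G$ is of theta type and converges on all of $X$.
\item[(b)] $N$ extends to a $G_\xi$-invariant harmonic meromorphic function on $X$, with poles only on isotropic hyperplanes.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An exponent $\eta$ of $R_1$ is minus a sum of positive roots, each used at most twice. Hence $\|\dot\eta\|^2\le C(\dep\eta+1)$. Let $\la$ be an exponent of $G$, and write $\la+\wrh=\nu+\eta$ with $\nu$ an exponent of $N$.

Suppose first that $\la$ is dominant for the shifted action of $W_\xi$, so that $\la^\#$ is bounded. By (i) and \eqref{1.2},
\[\|\nu^\flat\|\le\|\nu^\#\|+C\le\|\dot\eta\|+C,\qquad \dep\la\ge\dep\eta-C.\]
This gives \eqref{2.1} for such $\la$. Along an orbit of $W_\xi$, both $\la^\flat$ and $\dep\la-\sum_i|\la_i+\rho_i|^2/2(K+h_i^\vee)$ are constant, where the $\la_i$ are the components of $\la^\#$. By \eqref{1.5} and (iii), \eqref{2.1} holds for all exponents.

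Fix a real point $h\in X_+$. Since $G$ converges absolutely at $\ep h$ for every $\ep>0$, its coefficients are $O_\ep(e^{C\ep\dep\la})$. Together with \eqref{2.1}, this gives normal convergence on $X$.

(b) The function $N=e^{\wrh}G/R_1$ is meromorphic on $X$. It is harmonic on $X_+$, hence everywhere. Since $w\cdot G=\det(w)R_0\,w(G/R_0)$, property (iii) says that $N/R$ is $W_\xi$-invariant. By (i), $N/R$ is also invariant under translation by $2\pi i\al^\vee$ for $\al\in\wD_\xi$. So $N$ is $G_\xi$-invariant.

Along a hyperplane $u=0$ of a non-isotropic odd root $\beta$, the function $R_1$ has a simple zero. If $N=f/u$ there, its Laplacian has leading term $2|\beta|^2f/u^3$. Hence $f$ vanishes on the hyperplane.
\end{proof}

Fix a generic linear form on $\fh^\flat_\RR$. From each pair $\pm\beta$ of odd isotropic roots, we choose the one with $\beta^\flat$ positive. This choice is preserved by $W_\xi$. An \emph{isotropic set} is a set $T\subset\wD$ of pairwise orthogonal chosen roots whose finite parts $\dot T$ are linearly independent. By \eqref{1.1}, the projections of $\dot T$ to $\fh^\#$ and to $\fh^\flat$ are both linearly independent. In particular $|T|\le d$.

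A \emph{pair} of class $\xi$ consists of an isotropic set $T$ and a null weight $\nu\perp T$ of level $\kappa$ such that $\nu-\wrh$ has class $\xi$. Its \emph{mock theta function} is
\begin{equation}\label{2.2}
\Theta_{\nu,T}=\sum_{w\in W_\xi}j_w\,w\,\frac{e^\nu}{\prod_{\beta\in T}(1-e^{-\beta})}.
\end{equation}
The terms $e^{w\nu}$ have Gaussian decay. Hence $R_1\Theta_{\nu,T}$ is holomorphic on $X$, and $\Theta_{\nu,T}$ is $W_\xi$-invariant. Expanding each term on $X_+$ in geometric series, we see that $\Theta_{\nu,T}\in\cN_\xi$.

We show first that $\cN_\xi$ is spanned by numerators. Let $C_0$ be the set of real $h\in\wh$ on which all even positive roots are positive. The hyperplanes of odd roots divide $C_0$ into \emph{chambers}, and each chamber defines a Borel subalgebra and a Weyl vector. These Borel subalgebras are related by odd reflections. So they have the same irreducible highest weight modules, and the same null ones.

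Call $h\in\overline{C_0}$ \emph{good} if $\delta(h)>0$ and $h$ lies on at most one root hyperplane. We refer to $\la(h)$ as the \emph{$h$-value} of $\la$. Consider a sum $\chi=\sum c_L\sch L$ over distinct irreducible highest weight modules of level $K$, with all $c_L\neq0$. We call it \emph{$h$-finite} if, for every $r\in\RR$, only finitely many of its constituents $L$ have a weight of $h$-value above $r$.

\begin{lemma}\label{finite}
Suppose that the constituents of $\chi$ are null and that $R_0\chi$ is of theta type. If $\chi$ is $h$-finite for one good $h$, then it is $h$-finite for all good $h$.
\end{lemma}
\begin{proof}
Take a chamber whose closure contains the given point, and use its Borel subalgebra. Only finitely many highest weights of constituents lie above a given one, and a maximal one among them is an exponent of $\chi$. So each highest weight lies below an exponent of $R_0\chi$. By \eqref{2.1}, $\chi$ is $h$-finite for $h$ inside the chamber.

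Now let $h$ be a good point on a wall $\gamma=0$ of this chamber. For the same reason, the highest weights of $h$-value above $r$ lie on finitely many lines parallel to $\gamma$. Such a line contains at most two weights $\la$ with $\la+\wrh$ null, unless $\gamma$ is isotropic and $(\la|\gamma)=0$ on the line.

In that exceptional case $h\in C_0$. So $\chi$ and each $\sch L$ have finitely many exponents of each $h$-value. Moreover, the top $h$-eigenspace of $L(\la)$ is one-dimensional when $(\la|\gamma)=0$. Suppose that some $h$-value is taken by infinitely many highest weights, and consider the largest such value. Then $\chi$ has infinitely many exponents of this $h$-value, a contradiction.

Thus $\chi$ is $h$-finite on the walls too. Any two chambers are connected by crossing finitely many walls.
\end{proof}

The next lemma describes the Enright functor, cf.\ \cite{GS19}.

\begin{lemma}\label{enright}
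Let $\gamma$ be a simple root of $\wD^\#$, and let $L$ be a null module whose weights satisfy $(\la|\gamma^\vee)\in c+\ZZ$ with $c\notin\ZZ$. Then there is a null module $E_\gamma L$ with $R_0\sch E_\gamma L=r_\gamma\cdot(R_0\sch L)$.
\end{lemma}
\begin{proof}
Let $e,f$ be the root vectors of the $s\ell_2$ attached to $\gamma$. Over this $s\ell_2$, the module $L$ is a direct sum of irreducible Verma modules. Let $E_\gamma L$ be the $\wg$-submodule of $e$-locally nilpotent vectors in the twisted localization $f^cL[f^{-1}]$.

For a highest vector $v$ of weight $\la$ we have $ef^jv=j((\la|\gamma^\vee)-j+1)f^{j-1}v$. Hence $E_\gamma$ replaces the Verma module with highest weight $\la$ by the one with highest weight $r_\gamma\la-\gamma$. This gives the character identity.

The same formula shows that twisting by $f^{-c}$ inverts the construction, so $E_\gamma L$ is irreducible. For a chamber with wall $\gamma=0$, it is a highest weight module, and its highest weight plus $\wrh$ is obtained from that of $L$ by $r_\gamma$. So it is null.
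\end{proof}

\begin{proposition}\label{span}
The space $\cN_\xi$ is spanned by the numerators of admissible modules of class $\xi$.
\end{proposition}
\begin{proof}
Let $N\in\cN_\xi$ and $\chi=G/R_0$. Take a real $h\in X_+$. Removing leading terms one at a time, we write $\chi$ as an $h$-finite sum $\sum c_L\sch L$. The constituents have class $\xi$. They are null, since a non-null constituent with highest weight of maximal $h$-value would give a non-null exponent of $N$.

Let $\al$ be a simple root of $\wD_\xi$. We claim that if $\chi$ is as in Lemma \ref{finite} and $R_0\chi$ is skew under $r_\al$, then so is $R_0\sch L$ for every constituent $L$. We use induction on the height of $\al$ in $\wD^\#$.

Suppose that $\al$ is simple in $\wD^\#$. By Lemma \ref{finite} we may work in a chamber with wall $\al=0$. The claim is clear for the $\al$-integrable constituents. Let $\chi'$ be the sum over the others, so that $R_0\chi'$ is skew under $r_\al$. Since $R_0/(1-e^{-\al})$ is $r_\al$-invariant, $(e^{\al/2}-e^{-\al/2})\chi'$ changes sign under $r_\al$. On each line parallel to $\al$ this series is bounded above, hence finite. Therefore $\chi'$ is $r_\al$-invariant. If $\chi'\ne0$, a maximal highest weight $\la$ occurring in it satisfies $(\la|\al^\vee)\in\ZZ_{\ge0}$. Then $L(\la)$ is $\al$-integrable, a contradiction.

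Otherwise, choose a simple root $\gamma$ of $\wD^\#$ with $(\al|\gamma^\vee)>0$. It is not in $\wD_\xi$, because distinct simple roots of $\wD_\xi$ pair non-positively. Hence $r_\gamma\al$ is a simple root of $r_\gamma\wD_\xi$, and it has smaller height. For good $h$ with $\gamma(h)=0$, the sum $\sum c_L\sch E_\gamma L$ is $h$-finite, because $\chi$ is. Its product with $R_0$ is $r_\gamma\cdot(R_0\chi)$, which is of theta type and skew under $r_{r_\gamma\al}$. The induction hypothesis and Lemma \ref{enright} prove the claim.

So all constituents $L(\la)$ are admissible. Their highest weights are then dominant for the shifted action of $W_\xi$, so the $\la^\#$ are bounded. Their depths are bounded below, so by \eqref{1.2} the $\la^\flat$ and the depths are bounded too. Thus the sum is finite.
\end{proof}

From here to the end of Section 3 we exclude $ps\ell_{n|n}$ with $n\geq3$. Let $\cN'_\xi\subset\cN_\xi$ be the subspace of functions whose poles are simple. It is all of $\cN_\xi$ unless $\fg=ps\ell_{2|2}$, whose odd roots have multiplicity two. Inspection of the root systems shows:
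\begin{equation}\label{2.3}
\text{a root in the span of }\dot T\text{ belongs to }\pm\dot T .
\end{equation}
(For the classical series, the elements of $\dot T$ have the form $\pm\ep_i\pm\delta_j$ with disjoint indices. For the exceptional algebras $|T|\le1$.) So for $N\in\cN'_\xi$ we can define a meromorphic function on $D_T=\{h\in X\mid e^{\beta(h)}=1\text{ for }\beta\in T\}$ by
\[\Res_TN=\Big(N\prod_{\beta\in T}(1-e^{-\beta})\Big)\Big|_{D_T}.\]
A function on $D_T$ that is constant in the directions of $T$ is called \emph{harmonic} if it is annihilated by the Laplace operator of $T^\perp/\CC T$.

In residues, $\nu$ matters only modulo $\ZZ T$, and we identify pairs accordingly. If $w\in W_\xi$ fixes a pair, then comparison of $\flat$-components shows that it fixes $\nu$ and each element of $T$. So the stabilizer of a pair is finite. The residues of order $|T|$ of $\Theta_{\nu,T}$ involve only the orbit of $(T,\nu)$, those of higher order vanish, and
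\begin{equation}\label{2.4}
\text{the coefficient of $e^\nu$ in $\Res_T\Theta_{\nu,T}$ is }\sum_{w\in\mathrm{Stab}(T,\nu)}j_w .
\end{equation}

\begin{lemma}\label{res}
Let $0\ne N\in\cN'_\xi$ have exponents in one coset of $\wQ$. Let $s$ be the largest size of an isotropic set $T$ with $\Res_TN\ne0$, and consider the sets $T$ of size $s$.
\begin{enumerate}
\item[(a)] Each $\Res_TN$ is holomorphic, constant along $T$, and harmonic.
\item[(b)] If $\fg\ne ps\ell_{2|2}$, then $\Res_TN=\sum_\nu c(T,\nu)e^\nu$, where $c$ is supported on finitely many $W_\xi$-orbits of pairs of class $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Near a generic point of $D_T$, write $N=f/u_1\cdots u_s$ with $f$ holomorphic. Complete the $u_i$ to affine coordinates in which the Laplace operator is $2\sum\partial_{u_i}\partial_{\beta_i}+\mathcal D'$. Here $\partial_{\beta_i}$ is the derivative along $\beta_i\in T$, and $\mathcal D'$ is the Laplace operator of $T^\perp/\CC T$. Since $N$ is harmonic,
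\[\mathcal D'f+2\sum_i(\partial_{u_i}-u_i^{-1})\partial_{\beta_i}f=0 .\]
Hence $u_i$ divides $\partial_{\beta_i}f$, and then $\mathcal D'f=0$ on $D_T$.

The polar set of $\Res_TN$ is thus invariant under translations along $T$. So each of its components is cut out by an isotropic root $\beta\perp T$ with $\dot\beta\notin\CC\dot T$. By \eqref{2.3} this pole is simple, and its residue is $\Res_{T\cup\{\beta\}}N=0$. So there are no poles.

(b) The function $\Res_TN$ has a Fourier expansion with exponents in the given coset of $\wQ$, taken modulo $\ZZ T$. By (a), they are orthogonal to $T$ and null.

Write $\beta=\dot\beta+a_\beta\delta$ for $\beta\in T$. By \eqref{2.3} we can choose a real $a$ with $\dot\beta(a)=a_\beta$ for $\beta\in T$ and $\gamma(a)\notin\ZZ$ for the odd roots $\gamma\notin\pm\dot T$ of $\fg$. Consider the points of $D_T$ with $\Im z=ya$, $t=0$ and $y\ge1$. There $|G|\le e^{Cy}$ by Lemma \ref{growth}, and $|R_1/\prod_{\beta\in T}(1-e^{-\beta})|\ge e^{-Cy}$. So every Fourier term of $\Res_TN$ is $O(e^{Cy})$. This means that
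\begin{equation}\label{2.5}
|\dot\nu+\kappa a|^2/\kappa\ge-C\qquad\text{whenever }c(T,\nu)\ne0.
\end{equation}

The vectors $\dot\nu+\kappa a$ lie in $\dot T^\perp$. On $\dot T^\perp/\RR\dot T$ the form $(\cdot|\cdot)/\kappa$ is non-degenerate, and $\fh^\#_\RR\cap\dot T^\perp$ is a maximal positive subspace. The translations by $\Gamma\cap\dot T^\perp$ fix $T$ and shift $\dot\nu$ by a full lattice in this subspace. Modulo these translations, the positive component of $\dot\nu+\kappa a$ is bounded. By \eqref{2.5}, so is the negative component. This leaves finitely many $\nu$ modulo $\ZZ T$.

Finally, there are finitely many $T$ modulo $W_\xi$, because the map $\Gamma\to\ZZ^T$ given by pairing with $\dot T$ has finite cokernel.
\end{proof}

\begin{theorem}\label{thA}
Let $\fg\ne ps\ell_{n|n}$ and $\xi\in\Xi$. The numerators of admissible modules of class $\xi$ and the mock theta functions of class $\xi$ span the same space, namely $\cN_\xi$.
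\end{theorem}
\begin{proof}
By Proposition \ref{span}, it suffices to express a function $N$ as in Lemma \ref{res} through mock theta functions. Invariance gives $c(wT,w\nu)=j_wc(T,\nu)$. So if $c(T,\nu)\neq0$, then $j_w=1$ on the stabilizer, and the sum in \eqref{2.4} is non-zero. Subtracting a multiple of $\Theta_{\nu,T}$ for each orbit removes all residues of order $s$. We repeat this down to $s=0$, where $\Res_\emptyset N=N$.
\end{proof}

\section{The modification and its transformation properties}
A \emph{stratum} is a connected component $D$ of some $D_T$ with $|T|=d$. It is the intersection of $d$ isotropic hyperplanes $u_1=\dots=u_d=0$. A \emph{polar datum} $p$ assigns to each stratum an expression $p_D/u_1\cdots u_d$, where $p_D$ is a holomorphic function on $D$ that is proportional to $e^{2\pi i\kappa t}$, constant along $T$, and harmonic. By Lemma \ref{res}(a), each $N\in\cN'_\xi$ has a polar datum $\Res N$, given by $p_D=(Nu_1\cdots u_d)|_D$.

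The group $\cG$ permutes the strata. It preserves their equations up to sign, except that $\sigma$ also divides them by $\tau$. So the action $F|g$ makes sense for the expressions $p_D/u_1\cdots u_d$.

This action preserves the class of polar data. That is clear for the generators other than $\sigma$, which are isometries. For $\sigma$, a real translation $t_{a,b}$ reduces the check to the stratum $\dot T(z)=0$. There $\sigma$ acts in weight $\frac12(\ell-2d)$ on functions attached to the space $\dot T^\perp/\CC\dot T$ of dimension $\ell-2d$. In this weight it preserves harmonic functions \cite[Chapter 13]{K90}.

Let $\cP_\xi$ be the space of $G_\xi$-invariant polar data, and put $\cP=\sum_{\xi\in\Xi}\cP_\xi$. Let $Q^\vee$ be the coroot lattice of $\Delta^\#$. For $\gamma\in Q^\vee$, the translation $t_{0,\gamma}$ acts on $\cP_\xi$ by $e^{2\pi i(\xi|\gamma)}$, so the sum is direct.

\begin{lemma}\label{basis}
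We have $\cP_\xi=\Res\cN'_\xi$, and this space is finite-dimensional. A basis consists of the non-zero data $\Res\Theta_{\nu,T}$, one for each $W_\xi$-orbit of pairs of class $\xi$ with $|T|=d$.
\end{lemma}
\begin{proof}
By Lemma \ref{growth}(b), $\Res\cN'_\xi\subset\cP_\xi$. Let $p\in\cP_\xi$, fix $T$ with $|T|=d$, and regard the $p_D$ for $D\subset D_T$ as one function on $D_T$. Since $\fh_\RR=\fh_\RR^\#\oplus\RR\dot T$, the group
\[\{b\in\fh_\RR\mid\dot T(b)\subset\ZZ\}/(Q^\vee+\RR\dot T)\]
is compact. So this function has a Fourier expansion in $z$, and harmonicity determines how each term depends on $\tau$. We obtain a series $\sum c(T,\nu)e^\nu$ over null $\nu\perp T$, taken modulo $\ZZ T$. Invariance under translation by $2\pi i\al^\vee$, $\al\in\wD_\xi$, shows that $\nu-\wrh$ has class $\xi$.

Such a $\nu$ is determined by $\nu^\#$, which lies in a fixed coset of $P^\#$. The projection of $\ZZ\dot T$ and the lattice $\kappa(\Gamma\cap\dot T^\perp)$ together have full rank in $\fh^\#$. So there are finitely many orbits of pairs with $|T|=d$. We conclude by \eqref{2.4}, as in the proof of Theorem \ref{thA}.
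\end{proof}

The next lemma replaces the explicit transformation formulas of \cite{KW15,KW17}, through which the parity of $M$ entered.

\begin{lemma}\label{key}
The space $\cP$ is $\cG$-invariant.
\end{lemma}
\begin{proof}
Conjugation by a generator other than $\sigma$ permutes the groups $G_\xi$, $\xi\in\Xi$. It remains to consider $p'=p|\sigma$ for $p\in\cP_\xi$.

Up to sign, $\sigma$ interchanges the roles of $a$ and $b$ in a mirror $\dot\al(z)=a\tau+b$. Hence $p'$ is invariant under $r_{\al,b}$ for \emph{all} $\al\in\wD^\#$ and all $b$ in a certain residue class modulo $M_{\dot\al}$. Composing two such reflections, we see that $p'$ is invariant under $t_{0,\gamma}$ for $\gamma\in\Gamma$. The characters of $Q^\vee/\Gamma$ are indexed by $\Xi$. So
\[p'=\sum_{\zeta\in\Xi}p'_\zeta,\qquad p'_\zeta|t_{0,\gamma}=e^{2\pi i(\zeta|\gamma)}p'_\zeta\quad(\gamma\in Q^\vee).\]

The reflection $r_{\al,b}$ permutes the eigenspaces of $Q^\vee$. It sends the eigenspace of $\zeta$ to that of the class of $r_\al(K\La_0+\zeta)$. If $\al\in\wD_\zeta$, this class is $\zeta$, so $p'_\zeta$ is fixed by $r_{\al,b}$ for some $b$. Translation by $2\pi i\al^\vee$ multiplies $p'_\zeta$ by $e^{2\pi i(K\La_0+\zeta|\al^\vee)}=1$. Hence $p'_\zeta$ is fixed by $r_{\al,b}$ for all $b$, and $p'_\zeta\in\cP_\zeta$.
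\end{proof}

Given a stratum $D$ and $h\in X$, let $v\in\fh^\flat$ be the unique vector with $\dot\beta_i(v)=u_i(h)$ for $i=1,\dots,d$. Put
\begin{equation}\label{3.1}
\pi_D(h)=\Big(\tau,\ z-v,\ t-\frac{(v|\Im z)}{y}+\frac{(v|v)}{4iy}\Big).
\end{equation}
Write $\bar h=(\bar\tau,\bar z,\bar t)$. Then $\pi_D(h)$ is the unique point $h'\in D$ with $\tau'=\tau$, $z'-z\in\fh^\flat$ and $I(h',\bar h)=I(h,\bar h)$. For $p\in\cP$ we define
\begin{equation}\label{3.2}
\tilde p(h)=\sum_D\frac{p_D(\pi_Dh)}{u_1(h)\cdots u_d(h)}.
\end{equation}

\begin{lemma}\label{poincare}
The series \eqref{3.2} converges absolutely off the isotropic hyperplanes, to a real analytic function. The map $p\mapsto\tilde p$ is injective and commutes with $\cG$.
\end{lemma}
\begin{proof}
Put $J(h)=\Im t-|\Im z|^2/2y$. For null $\nu$ of level $\kappa$, the absolute value of $e^\nu e^{2\pi\kappa J}$ is
\[\exp\big(-\pi y\,|\dot\nu+\kappa\Im z/y|^2/\kappa\big).\]
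On $D_T$ the vector $\dot\nu+\kappa\Im z/y$ lies in $\dot T^\perp$, and $(\cdot|\cdot)/\kappa$ is positive definite on $\dot T^\perp/\RR\dot T$. So by Lemma \ref{basis}, $p_De^{2\pi\kappa J}$ is bounded on $D$, uniformly in $D$ and locally uniformly in $\tau$.

By \eqref{3.1}, $J(\pi_Dh)=J(h)-(v|\bar v)/4y$. Hence, locally uniformly in $h$,
\[p_D(\pi_Dh)=O\big(e^{\pi\kappa(v|\bar v)/2y}\big).\]
As $D$ varies, $v$ runs over finitely many shifted lattices in $\fh^\flat$. By \eqref{1.1} the series has Gaussian decay. This persists when $\bar h$ is replaced by an independent nearby point, so the sum is real analytic.

At a generic point of $D$, the function $\tilde p\,u_1\cdots u_d$ tends to $p_D$. This proves injectivity. The description of $\pi_D$ through $I$ gives $g\pi_D=\pi_{gD}\,g$ for $g\in\cG$, which proves equivariance.
\end{proof}

We define the \emph{modification} of $N\in\cN'_\xi$ to be $\tilde N=\tilde{\Res N}$. The \emph{modified supercharacter} of $L(\La)$ is $\tilde N_\La/R$. Put $\cV=\{\tilde p\mid p\in\cP\}$.

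\begin{theorem}\label{thB}
Let $\fg\ne ps\ell_{n|n}$, and let $K\in\QQ$ satisfy \eqref{1.1}. The modified supercharacters of the admissible $\wg$-modules of level $K$ span the finite-dimensional space $R^{-1}\cV$. This space is invariant under $f\mapsto f\circ g$ for all $g\in\cG$, and in particular under $SL_2(\ZZ)$. The non-zero functions $\tilde\Theta_{\nu,T}/R$, one for each $\xi\in\Xi$ and each $W_\xi$-orbit of pairs with $|T|=d$, form a basis.
\end{theorem}
\begin{proof}
By Proposition \ref{span} and Lemma \ref{basis}, the data $\Res N_\La$ span $\cP$. Apply Lemmas \ref{key} and \ref{poincare}.
\end{proof}

We now check that \eqref{3.2} is Zwegers' modification when $d=1$, and find its form in general. Let $T=\{\beta_1,\dots,\beta_d\}$, and let $c_1,\dots,c_d\in\fh^\flat$ satisfy $\dot\beta_i(c_k)=\delta_{ik}$. Let $\phi$ be the Gaussian probability density on $\RR^d$ with Fourier transform $\widehat\phi(u)=\exp(\pi\kappa|\sum u_ic_i|^2/2y)$. Put
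\[x_i=(c_i\,|\,\dot\nu+\kappa\Im z/y),\qquad S(r)=\prod_i\tfrac12\big(\sgn r_i+\sgn\Re\beta_i(h)\big).\]
Where no $\Re\beta_i(h)$ vanishes, the geometric series gives
\begin{equation}\label{3.3}
\frac{e^\nu}{\prod_i(1-e^{-\beta_i})}=\sum_{r\in\ZZ^d}S(r_1+\tfrac12,\dots,r_d+\tfrac12)\,e^{\nu-\sum r_i\beta_i}.
\end{equation}

\begin{proposition}\label{zw}
The function $\tilde\Theta_{\nu,T}$ is obtained from \eqref{2.2} by replacing the coefficients in \eqref{3.3} with the convolution $(S*\phi)(r-x)$. For $d=1$, with $E(x)=2\int_0^xe^{-\pi s^2}ds$, this reads
\[\tilde\Theta_{\nu,\beta}=\Theta_{\nu,\beta}+\frac12\sum_{r\in\ZZ}\Big(E\Big((r-x)\sqrt{\tfrac{-2y}{\kappa(c|c)}}\Big)-\sgn(r+\tfrac12)\Big)\Theta_{\nu-r\beta,\emptyset}.\]
\end{proposition}
\begin{proof}
The fraction \eqref{3.3} has polar term $e^\nu/\prod(2\pi iu_i)$ on each component of $D_T$. By \eqref{3.1}, its contribution to \eqref{3.2} is
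\[e^{\nu(h)}\sum_{b\in\ZZ^d}\frac{e^{-2\pi i\,u\cdot x}\,\widehat\phi(u)}{\prod_i2\pi iu_i},\qquad u_i=\frac{\beta_i(h)}{2\pi i}-b_i .\]
We have $\prod(2\pi iu_i)^{-1}=\int_{\RR^d}S(s)e^{-2\pi i\,u\cdot s}ds$. Poisson summation in $b$ shows that the coefficient of $e^{\nu-\sum r_i\beta_i}$ is $\int S(s)\phi(x-r+s)\,ds=(S*\phi)(r-x)$. It remains to sum over $W_\xi$, which does not change $x$.
\end{proof}

\begin{remark}
Take $\kappa=m$, $|z|^2=2z_1z_2$, $e^{-\beta}=e^{2\pi iz_1}$ and $e^{\dot\nu}=e^{2\pi isz_1}$. The argument of $E$ becomes $\big(r+s-m\Im(z_1-z_2)/y\big)\sqrt{y/m}$, and the correction is exactly the function $\Phi^{[m;s]}_{\rm add}$ of \cite[(1.11)]{KW17}.

The modification sends $\Theta_{\nu,T}$ to zero when $|T|<d$. In \cite{KW17} this appears as the independence of $\tilde\Phi^{[m;s]}$ from $s\in\ZZ$. For $d=0$ the modification is the identity.
\end{remark}

\section{The case $\fg=ps\ell_{n|n}$}
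Let first $\fg=ps\ell_{2|2}$, and let $\partial$ be the holomorphic derivative along a non-zero vector $c\in\fh^\flat$. It commutes with $G_\xi$ and with the Laplace operator.

\begin{lemma}\label{double}
We have $\cN_\xi=\cN'_\xi+\partial\cN'_\xi$.
\end{lemma}
\begin{proof}
Since $R_1$ has double zeros, $\partial\cN'_\xi\subset\cN_\xi$. Let $N\in\cN_\xi$ have exponents in one coset of $\wQ$. Along an isotropic hyperplane write $N=f_0/u^2+f_1/u+\cdots$, in the coordinates of Lemma \ref{res}. Harmonicity gives
\[\partial_\beta f_0=0,\qquad \mathcal D'f_0=2\partial_\beta f_1 .\]
So $f_1$ is affine along $\beta$. Translation by a suitable multiple of $\beta$ multiplies $N$, and hence $f_1$, by a constant. Therefore $\partial_\beta f_1=0$ and $f_0$ is harmonic.

The function $f_0$ is holomorphic, because the other isotropic hyperplanes that meet this one are transversal to $\beta$. So the functions $f_0$ define an element of $\cP_\xi$, which equals $\Res N_1$ for some $N_1\in\cN'_\xi$ by Lemma \ref{basis}. The number $\beta(c)$ is the same for all chosen roots $\beta$, and $N+\beta(c)^{-1}\partial N_1$ has only simple poles.
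\end{proof}

As in \cite[Section 6]{KW17}, we define the modification of $N_0+\partial N_1$, with $N_0,N_1\in\cN'_\xi$, to be $\tilde N_0+\partial\tilde N_1$. This is well defined: if $N_0+\partial N_1=0$, then $N_1$ and $N_0$ have no poles. It commutes with the generators of $\cG$ other than $\sigma$, since these conjugate $\partial$ to $\pm\partial+\mathrm{const}$. By Proposition \ref{span} and Lemma \ref{double},
\begin{equation}\label{4.1}
\text{for $\fg=ps\ell_{2|2}$ the modified numerators span }\cV+\partial\cV .
\end{equation}

It is observed in \cite{KW17} that the modified $\widehat{ps\ell}_{2|2}$-characters are not modular invariant before reduction. We show that no other modification helps, for any $n\ge2$. For $\fg=ps\ell_{n|n}$ we have $d=n-1$. Each stratum lies on $n$ isotropic hyperplanes, counted with multiplicity, and $u_1+\dots+u_n=0$ for suitable signs. Write $F\equiv F'$ if
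\[(F-F')\,u_1\cdots u_n=O\big(\max_i|u_i|^2\big)\]
near every point of every stratum that lies on no further isotropic hyperplane. This says that $F$ and $F'$ have the same singular terms of degree $\le-d$, as $\tilde N$ and $N$ do in Section 3.

\begin{proposition}\label{nogo}
Let $\fg=ps\ell_{n|n}$, and choose a function $F_\La\equiv N_\La$ for each admissible $L(\La)$ of level $K$. The span of the $F_\La$ is not invariant under $\sigma$, in any weight.
\end{proposition}
\begin{proof}
Let $\beta_i=\ep_i-\delta_i$ for $i=1,\dots,n$. Define $\Theta$ by \eqref{2.2}, with $\xi=0$, $\nu=\kappa\La_0$ and all $n$ roots $\beta_i$ in the denominator. As before $\Theta\in\cN_0$, so by Proposition \ref{span} it is a finite combination of the $N_\La$. If the span were invariant, we would have a finite sum $\Theta\equiv\tau^k\sum c_\La N_\La\circ\sigma$ for some $k$.

Let $\gamma\in P^\vee$ be a non-zero multiple of $\beta_1$, and let $j\in\ZZ$. We have $\sigma t_{j\gamma,0}=t_{0,j\gamma}\sigma$, and $t_{0,j\gamma}$ multiplies each $N_\La$ by a number of absolute value one. So modulo $\equiv$, the functions $\Theta\circ t_{j\gamma,0}$ stay in a bounded subset of a finite-dimensional space.

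The map $t_{j\gamma,0}$ preserves the stratum $\beta_1(z)=\dots=\beta_n(z)=0$. A term of $\Theta$ with $w\ne1$ has at most $n-2$ poles along this stratum, because an element of $W_0$ that fixes $n-1$ of the $\beta_i$ is trivial. So near this stratum
\[\Theta\circ t_{j\gamma,0}\equiv\frac{e^{\kappa\La_0}\big(1+2\pi ij\kappa\,\gamma(z)\big)}{\prod_i(1-e^{-\beta_i})}.\]
This is unbounded in $j$, a contradiction.
\end{proof}

\section{QHR of admissible $\wg$-modules and modular invariant families of superconformal representations}
Assume now that the highest root $\theta$ is even, that $(\theta|\theta)=2$, and that
\[\fg_{\bar0}=s\ell_2\oplus\fg^\natural,\qquad\fg_{\bar1}=\CC^2\otimes U,\]
where $s\ell_2$ is attached to $\theta$. The minimal $W$-algebra $W^K(\fg,e_{-\theta})$ is then a superconformal algebra \cite{KRW03,KW04}. We consider all rational levels in the following ranges, each of which satisfies \eqref{1.1}.
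\begin{center}
\begin{tabular}{l|l}
$\fg$ & level\\ \hline
$s\ell_{2|1}$ \ ($N=2$) & $\kappa>0$\\
$spo_{2|3}$ \ ($N=3$) & $\kappa\ne0$\\
$ps\ell_{2|2}$ \ ($N=4$) & $\kappa<0$\\
$D(2,1;a)$ \ (big $N=4$) & two copies of $s\ell_2$ have positive level\\
$s\ell_{2|m}$ $(m\ge3)$, $spo_{2|m}$ $(m\ge4)$ & $\kappa<0$\\
$osp_{4|2m}$ $(m\ge2)$, $F(4)$, $G(3)$ & $\kappa<0$
\end{tabular}
\end{center}

Let $z$ lie in $\fh^\natural=\theta^\perp$, and let $\Delta^\natural_+$ be the set of positive roots of $\fg^\natural$. For $\ep,\ep'\in\{0,\frac12\}$ put
\[R^{(\ep)}_{\ep'}(\tau,z)=\eta(\tau)^\ell\prod_{\al\in\Delta^\natural_+}\frac{\vartheta_{11}(\tau,\al(z))}{\eta(\tau)}\ \prod_\mu\Big(\frac{\eta(\tau)}{\vartheta_{1-2\ep',1-2\ep}(\tau,\mu(z))}\Big)^{1/2}.\]
Here $\mu$ runs over the weights of $U$ with multiplicities, and the non-zero ones occur in pairs $\pm\mu$. If $0$ is a weight of $U$, as it is for $N=3$, we omit the case $\ep=\ep'=0$. Define
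\begin{equation}\label{5.1}
\ch^{(\ep)}_{\La,\ep'}(\tau,z)=\frac{N_\La(\tau,\ z+\ep\theta-\ep'\tau\theta,\ \ep'^2\tau)}{R^{(\ep)}_{\ep'}(\tau,z)}.
\end{equation}

We use the following results of \cite{KRW03,A05}. The reduction $H(\La)$ of $L(\La)$ is zero if $(\La|\delta-\theta)\in\ZZ_{\ge0}$, and is irreducible otherwise. Its normalized supercharacter (resp.\ character) is, up to a non-zero constant, the function \eqref{5.1} with $\ep'=\frac12$ and $\ep=0$ (resp.\ $\ep=\frac12$).

The functions with $\ep'=0$ describe the Ramond sector. More precisely, for the twists used in \cite{KW17}, the Euler--Poincar\'e (super)characters of the twisted reduction \cite{KW05} are obtained from them by replacing $N_\La$ with $N_\La|g$, where $g$ is a fixed product of an element of $W$ and a translation in $\cG$. This replacement does not change the span considered below.

The \emph{modified (super)characters} are obtained by replacing $N_\La$ with $\tilde N_\La$ in \eqref{5.1}. If $H(\La)=0$, then $N_\La$, and hence $\tilde N_\La$, changes sign under composition with each $r_{\delta-\theta,b}$. So the modified (super)characters with $\ep'=\frac12$ vanish in this case. Put
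\[B(z)=K|z|^2-\tfrac12\sum_\mu\mu(z)^2 .\]
We say that a space of functions of $(\tau,z)$ is \emph{modular invariant of weight $k$} if it is preserved by
\[f\mapsto f(\tau+1,z)\qquad\text{and}\qquad f\mapsto\tau^{-k}e^{-\pi iB(z)/\tau}f(-1/\tau,z/\tau).\]

\begin{theorem}\label{thC}
Let $\fg$ and $K\in\QQ$ be as in the table. Let $V$ be the span of the modified characters and supercharacters, in the Neveu--Schwarz and Ramond sectors, of the reductions of all admissible $\wg$-modules of level $K$.
\begin{enumerate}
\item[(a)] If $\fg\ne ps\ell_{2|2}$, then $V$ is finite-dimensional and modular invariant of weight $0$.
\item[(b)] If $\fg=ps\ell_{2|2}$, then $V=V_0+V_1$, where $V_k$ is finite-dimensional and modular invariant of weight $k$.
\item[(c)] If $\fh^\flat=\CC\theta$, then the elements of $V$ are meromorphic in $z$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Put $\cV_{\ep,\ep'}=\cV\circ t_{-\ep'\theta,\ep\theta}$. By Theorem \ref{thB}, the modified numerators in \eqref{5.1} span the restriction of $\cV_{\ep,\ep'}$ to $z\in\fh^\natural$, $t=0$. Since $\theta\in P^\vee$ and $\cV$ is $\cG$-invariant, $\cV_{\ep,\ep'}$ depends only on $\ep,\ep'$ modulo $\ZZ$.

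Up to constant shifts of $t$, we have $t_{a,b}\,\sigma=\sigma\,t_{b,-a}$, and $\tau\mapsto\tau+1$ conjugates $t_{a,b}$ to $t_{a,a+b}$. Hence composition with $\sigma$ maps $\cV_{\ep,\ep'}$ onto $\tau^{\ell/2}\cV_{\ep',\ep}$, and $\tau\mapsto\tau+1$ maps it onto $\cV_{\ep+\ep',\ep'}$. The transformation laws of $\eta$ and $\vartheta_{ab}$ give
\begin{align*}
R^{(\ep)}_{\ep'}(-1/\tau,z/\tau)&=\mathrm{const}\cdot\tau^{\ell/2}e^{\pi i(\kappa|z|^2-B(z))/\tau}R^{(\ep')}_{\ep}(\tau,z),\\
R^{(\ep)}_{\ep'}(\tau+1,z)&=\mathrm{const}\cdot R^{(\ep+\ep')}_{\ep'}(\tau,z),
\end{align*}
with indices taken modulo $\ZZ$. Taking quotients proves (a).

(b) Here $\partial$ is the derivative along $\theta$, and conjugation by $t_{-\ep'\theta,\ep\theta}$ changes it by a constant. So by \eqref{4.1}, $V=V_0+V_1$, where $V_k$ is obtained from the spaces $\partial^k\cV_{\ep,\ep'}$ by restricting and dividing by $R^{(\ep)}_{\ep'}$. Lemmas \ref{key} and \ref{poincare} hold for $ps\ell_{2|2}$, so the proof of (a) applies to $V_0$. For $z\in\fh^\natural$ we have $\partial|z|^2=0$, and therefore $\partial(F\circ\sigma)=\tau^{-1}(\partial F)\circ\sigma$. So the same proof applies to $V_1$, with the weight raised by one.

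(c) By \eqref{3.1}, the series \eqref{3.2} depends on $\bar z$ only through $\Im z^\flat$. In \eqref{5.1} this equals $-\ep'y\theta$, which does not depend on $z\in\fh^\natural$.
\end{proof}

\section{Examples: $N=3$, $N=4$ and big $N=4$}
Consider the three series of levels from the Introduction, now with no restriction on denominators. For big $N=4$, write $k_i=n_i/M_i$ in lowest terms and put $e=\gcd(M_2,M_3)$. In all three cases $\fh^\flat=\CC\theta$ and $d=1$.

An element of $W_\xi$ that fixes an isotropic root $\beta$ is a translation. So every pair $(\beta,\nu)$ has trivial stabilizer, and every $\tilde\Theta_{\nu,\beta}$ is non-zero. For fixed $\xi$ and $\beta$, the weight $\nu^\#$ runs over a coset of $P^\#$, modulo $\ZZ\beta^\#+\kappa(\Gamma\cap\dot\beta^\perp)$. For big $N=4$ the corresponding quotient of $P^\#$ is the cyclic group
\[\ZZ^2\big/\big\langle(1,1),\ (2n_2M_3/e,\,-2n_3M_2/e)\big\rangle .\]
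Lemma \ref{basis} gives the following dimensions.
\begin{center}
\begin{tabular}{l||c|c|c|c}
 & $|\Xi|$ & orbits of $\beta$ & classes of $\nu$ & $\dim\cV$\\ \hline\hline
$N=3$ & $M$ & $2M$ & $2$ & $4M^2$\\
$N=4$ & $M$ & $M$ & $1$ & $M^2$\\
big $N=4$ & $M_2M_3$ & $e$ & $2(n_2M_3+n_3M_2)/e$ & $2M_2M_3(n_2M_3+n_3M_2)$
\end{tabular}
\end{center}

\begin{remark}
For $N=4$ we have $\Theta_{K\La_0,\al_1}=\Phi^{[m;0]}(M\tau,z_1,z_2,-t/M)$ in the notation of \cite{KW17}. By Proposition \ref{zw}, its modified translates $\tilde\Psi^{[M,m,0;0]}_{j,k;0}(\tau,z_1,z_2,-t)$, with $j,k\in\ZZ/M\ZZ$, form a basis of $\cV$. So $V_0$ and $V_1$ are the spans of the functions $\chi^{(0)}$ and $\chi^{(1)}$ of \cite[Theorem 9.8]{KW17}. They are now modular invariant for every $M$ coprime to $m$.

Likewise, for $N=3$ the space $\cV$ is spanned by the translates of the two functions $\tilde B^{[m;m_2]}(M\tau,z,t/M)$ of \cite[Section 3]{KW17}, where $m=-\frac{n+2}4$ and $m_2=0,1$. For odd $M$ we obtain the space of \cite[Theorem 4.12]{KW17}.
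\end{remark}

\begin{remark}
For big $N=4$, each $(\ep,\ep')$ contributes to $V$ a space of dimension at least $\frac14\dim\cV$. To see this, let $r\in\cG$ be the reflection in the mirror $\theta(z)=2\ep-2\ep'\tau$, on which \eqref{5.1} is evaluated.

Restriction to this mirror is injective on the functions $\tilde p$ with $\tilde p\circ r=\tilde p$. Indeed, the isotropic hyperplanes meet the mirror in pairs interchanged by $r$, and their two polar terms add up. Each $p_D$ is determined by its restriction, because it is constant along a direction transversal to the mirror.

The reflection $r$ permutes the basis of $\cV$ up to scalars. If it preserves an orbit of $\beta$, it acts on the cyclic set of classes of $\nu$ by $x\mapsto\mathrm{const}-x$. This set has at least four elements, and at most two are fixed. So $r$ moves at least half of the basis, and the bound follows.

For $M_2=M_3=1$, the dimension $2(k_2+k_3)$ equals the number of functions $P_j$ in \cite[Proposition 10.19]{KW17}. The $P$- and $Q$-modifications of that paper each single out one of the two Jacobi variables. The modification \eqref{3.2} treats them symmetrically, and by Theorem \ref{thC}(c) it is meromorphic in both.
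\end{remark}

\end{document}
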